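# The loop coproduct in string topology and a homotopy of its Thom collapse map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamanoi showed that the Cohen–Godin loop coproduct of a connected closed oriented $d$-manifold $M$ vanishes except on degree $d$ classes of contractible loops, and he expressed it through the loop product and the Euler characteristic. We derive his theorem, over the integers, from one explicit homotopy. It shows that the Thom collapse map used to define the coproduct factors through the base point map $LM\to M$. No Frobenius identity and no self-intersection formula on loop spaces is needed.

**Contents**

1. Introduction and the vanishing of string operations
2. The loop coproduct and its collapse map
3. Computation of the loop coproduct

References

## §1. Introduction and the vanishing of string operations

Throughout, $M$ is a connected closed oriented smooth manifold of dimension $d\ge1$, and $LM$ is its space of continuous free loops. Write $p:LM\to M$ for evaluation at $0$, and $s:M\to LM$ for the map sending $x$ to the constant loop $c_x$. Fix $x_0\in M$ and put $c_0=c_{x_0}$. The loop product of Chas and Sullivan [CS], [CJ] is an associative product of degree $-d$ on $H_*(LM)$, with unit $1=s_*[M]$.

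Cohen and Godin [CG] extended this product to a family of string operations. An oriented cobordism $\Sigma$ between unions of circles, with an outgoing circle in each component, gives an operation $\mu_\Sigma$ of degree $d\chi(\Sigma)$, and sewing corresponds to composition. The pair of pants with two outgoing circles gives the loop coproduct
$$\Psi:H_*(LM)\longrightarrow H_{*-d}(LM\times LM).$$
Most of these operations turn out to be zero.

**Theorem A** (Tamanoi [T]). *Let $\Sigma$ be connected, of genus $g$, with $q\ge1$ outgoing circles. Then $\mu_\Sigma=0$ unless $g=0$ and $q\le2$.*

This is a consequence of the main theorem of [T], which is the result we reprove. Let $(LM)_{[1]}$ denote the component of contractible loops.

**Theorem B** (Tamanoi [T]). (1) *For $0\le\ell\le n$ and $a_1,\dots,a_n\in H_*(LM)$,*
$$\Psi(a_1\cdots a_n)=\chi(M)\,\bigl([c_0]\cdot a_1\cdots a_\ell\bigr)\otimes\bigl([c_0]\cdot a_{\ell+1}\cdots a_n\bigr),$$
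*where an empty product is $1$. In particular, $\Psi$ takes values in the subgroup $H_*(LM)\otimes H_*(LM)$ of $H_*(LM\times LM)$.*

(2) *$\Psi$ vanishes in all degrees other than $d$, and on the homology of all components other than $(LM)_{[1]}$. Its values are integer multiples of $[c_0]\otimes[c_0]$.*

Theorem B is also true, trivially, when $M$ is a point.

The proof in [T] first establishes the Frobenius compatibility of the product and the coproduct, by a study of diagrams of transfer maps, and then applies it on both sides of $\Psi(1)$. Naef and Safronov [NS] describe that argument as a homotopy of cobordisms. The result is also revisited by Hingston and Wahl [HW], who call $\Psi$ the trivial coproduct.

The shortest earlier argument known to us is Menichi's [Me], which gives the cohomological form of part (2). He proves a self-intersection formula for the space of figure eight loops in $LM$, and combines it with two homotopy sections of concatenation to get two expressions for the coproduct. Comparing them gives a vanishing theorem for cup products in $H^*(LM)$, which is then substituted back into either expression.

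Both methods compute $\Psi$ on an arbitrary class in two ways and compare the answers. We show that these computations can be omitted, because the loop is already forgotten by the first map in the definition of $\Psi$.

**Theorem C.** *The Thom collapse map $\kappa$ that defines the loop coproduct is homotopic to $\kappa\circ s\circ p$.*

The homotopy follows a loop up to time $t$ and returns to the starting point along a short geodesic. When there is no short geodesic, its value is the base point of the Thom space. Thus $\Psi$ factors through $H_*(M)$, where it is given by the self-intersection number of the diagonal.

The pieces of this homotopy are familiar. Varying the cutting time is the idea behind the coproduct of Sullivan [S] and Goresky–Hingston [GH]. Closing up arcs by short paths appears in [T] and [HW], and our closed-up arc is the first of the two loops produced by the retraction $R_{\mathrm{GH}}$ of [HW]. Appending a constant loop is one of Menichi's two sections, and Tsutaya [Ts, §11] relates one output of $\Psi$ to the free path space. What we add is the observation that these pieces deform the collapse map itself to its restriction to constant loops. We have not seen Theorem C stated before.

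We recall here why Theorem A follows. The argument is essentially that of [T].

*Proof of Theorem A from Theorem B.* Suppose $g\ge1$ or $q\ge3$. Cut $\Sigma$ into three consecutive pieces: a genus $0$ surface with one outgoing circle, a pair of pants with two outgoing circles, and a remainder $\Sigma'$. For $g\ge1$, take $\Sigma'$ connected of genus $g-1$. For $g=0$, take it to be the disjoint union of a cylinder and a genus $0$ surface with one incoming and $q-1$ outgoing circles. In both cases $\chi(\Sigma')=2-2g-q<0$. So $\mu_{\Sigma'}$ lowers degree, and it kills the image of $\Psi$, which lies in degree $0$. ∎

The definitions and the proof of Theorem C are in §2, and Theorem B is deduced in §3. The only facts from string topology used for Theorems B and C are the definitions and the associativity and unit of the loop product. Coefficients are integers, and $|a|$ denotes the homological degree of $a$.

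## §2. The loop coproduct and its collapse map

Choose a Riemannian metric on $M$, with distance function $\rho$, and a positive number $\varepsilon$ smaller than the injectivity radius. Then
$$N=\{(x,y)\in M\times M:\rho(x,y)\le\varepsilon\}$$
is a closed tubular neighborhood of the diagonal $\phi:M\to M\times M$. For $(x,y)\in N$, let $\lambda(x,y):[0,1]\to M$ be the shortest geodesic from $x$ to $y$. It depends continuously on $(x,y)$, and $\lambda(x,x)=c_x$.

Let $u'\in H^d(N,\partial N)$ be the Thom class and $u\in H^d(M\times M)$ its image, with orientations chosen so that $u\cap[M\times M]=\phi_*[M]$. We use the classical formula [MS, §11]
$$\langle\phi^*u,[M]\rangle=\chi(M).\tag{2-1}$$

We recall the standard transfer map. For a Hurewicz fibration $f:E\to M\times M$, write $E_A=f^{-1}(A)$, and let $k:E_{\phi(M)}\to E$ be the inclusion. The collapse map $\kappa:E\to E_N/E_{\partial N}$ is the quotient map on $E_N$ and sends all other points to the base point $\infty$. The transfer is the composite
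$$k_!:H_*(E)\xrightarrow{\ \kappa_*\ }H_*(E_N/E_{\partial N},\infty)\cong H_*(E_N,E_{\partial N})\xrightarrow{\ f^*u'\cap\ }H_{*-d}(E_N)\cong H_{*-d}(E_{\phi(M)}).\tag{2-2}$$
Every arrow is natural for maps of fibrations over $M\times M$, and hence so is $k_!$. Moreover,
$$k_*k_!(a)=f^*u\cap a.\tag{2-3}$$
To see this, let $C$ be the closure of the complement of $N$. The classes $u$ and $u'$ are restrictions of one class in $H^d(M\times M,C)$, while $a$ and $\kappa_*a$ have the same image in $H_*(E,E_C)$. So (2-3) is the naturality of the cap product.

Let $\alpha*\beta$ denote the concatenation of two paths, each traversed in time $\frac12$. Put
$$SM=\{\gamma\in LM:\gamma(0)=\gamma(\tfrac12)\}.$$
Let $\iota:SM\to LM$ be the inclusion, and let $j:SM\to LM\times LM$ send $\alpha*\beta$ to $(\alpha,\beta)$. The maps $\iota$ and $j$ identify $SM$ with the part over the diagonal of the fibrations
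$$e:LM\to M\times M,\quad e(\gamma)=\bigl(\gamma(0),\gamma(\tfrac12)\bigr),\qquad\text{and}\qquad p\times p:LM\times LM\to M\times M,$$
respectively. With the sign convention of [T], the loop coproduct and the loop product are
$$\Psi(a)=j_*\iota_!(a),\qquad a\cdot b=(-1)^{d(|a|-d)}\iota_*j_!(a\times b).$$

From now on $\kappa$ is the collapse map of the fibration $e$. Thus $\kappa(\gamma)=\infty$ exactly when $\rho(\gamma(0),\gamma(\frac12))\ge\varepsilon$.

*Proof of Theorem C.* For $\gamma\in LM$ and $t\in[0,1]$, let $\gamma_t$ be the path $r\mapsto\gamma(tr)$, $0\le r\le1$. Define
$$h_t(\gamma)=\begin{cases}\kappa\bigl(\gamma_t*\lambda(\gamma(t),\gamma(0))\bigr)&\text{if }\rho(\gamma(0),\gamma(t))\le\varepsilon,\\[2pt] \infty&\text{if }\rho(\gamma(0),\gamma(t))\ge\varepsilon.\end{cases}$$
The loop in the first line is at $\gamma(0)$ at time $0$ and at $\gamma(t)$ at time $\frac12$. Hence the two lines agree when the distance equals $\varepsilon$. Each line is continuous on a closed subset of $LM\times[0,1]$, so $h$ is continuous. Its ends are
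$$h_0(\gamma)=\kappa(c_{\gamma(0)}),\qquad h_1(\gamma)=\kappa(\gamma*c_{\gamma(0)}).$$
The first is $\kappa\circ s\circ p$. The second is homotopic to $\kappa$, since $\gamma\mapsto\gamma*c_{\gamma(0)}$ is homotopic to the identity of $LM$ by reparametrization. ∎

The point $h_t(\gamma)$ depends only on the path $\gamma_t$. So the proof says that, up to homotopy, $\kappa$ extends over the free path space $M^{[0,1]}\simeq M$. It uses neither homology nor the orientation of $M$.

## §3. Computation of the loop coproduct

For $a\in H_d(LM)$, define the integer $\deg(a)$ by $p_*a=\deg(a)[M]$. Extend $\deg$ additively to $H_*(LM)$, with value $0$ in all other degrees.

**Proposition 3.1.** *For every $a\in H_*(LM)$ we have $\iota_!(a)=\chi(M)\deg(a)[c_0]$ in $H_*(SM)$. Consequently*
$$\Psi(a)=\chi(M)\deg(a)\,[c_0]\otimes[c_0].\tag{3-1}$$

*Proof.* The composite (2-2) begins with $\kappa_*$, so Theorem C gives $\iota_!(a)=\iota_!(s_*p_*a)$. The map $s$ takes values in $SM$, and $e\circ s=\phi$. By naturality of the cap product in (2-2),
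$$\iota_!(s_*p_*a)=s_*(\phi^*u\cap p_*a).$$
If $|a|>d$, then $p_*a=0$. If $|a|<d$, the cap product has negative degree. If $|a|=d$, the right side is $\chi(M)\deg(a)[c_0]$ by (2-1). Applying $j_*$ gives (3-1). ∎

To bring in the loop product, we need the well-known description of multiplication by $[c_0]$ as a cap product. We include its proof.

**Lemma 3.2.** *For every $a\in H_*(LM)$ we have $\chi(M)[c_0]\cdot a=\iota_*\iota_!(a)$.*

*Proof.* The class $[c_0]\times a$ comes from the subfibration $s(M)\times LM$ of $LM\times LM$. By naturality, $j_!([c_0]\times a)$ comes from the subspace of $SM$ consisting of the loops $c_{\gamma(0)}*\gamma$. On this subspace, $\iota$ is homotopic to $\mathrm{pr}_2\circ j$ by reparametrization. So (2-3) gives
$$[c_0]\cdot a=(-1)^d\,\mathrm{pr}_{2*}\bigl((p\times p)^*u\cap([c_0]\times a)\bigr)=p^*\omega\cap a,$$
where $\omega\in H^d(M)$ is the restriction of $(-1)^du$ to $\{x_0\}\times M$.

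Taking $a=s_*[M]=1$ shows that $\langle\omega,[M]\rangle=1$. Hence $\chi(M)\omega=\phi^*u$ by (2-1). The maps $\gamma\mapsto(\gamma(0),\gamma(t/2))$ form a homotopy from $\phi\circ p$ to $e$. Therefore $\chi(M)[c_0]\cdot a=e^*u\cap a$, which is $\iota_*\iota_!(a)$ by (2-3). ∎

*Proof of Theorem B.* Lemma 3.2, formula (2-3) and Proposition 3.1 give
$$\chi(M)[c_0]\cdot a=e^*u\cap a=\chi(M)\deg(a)[c_0]\qquad\text{for all }a\in H_*(LM).\tag{3-2}$$

(1) Put $A=a_1\cdots a_\ell$ and $B=a_{\ell+1}\cdots a_n$. Apply (3-2) twice to $A$ and then to $A\cdot B$, moving integers across the tensor sign:
$$\begin{aligned}\chi(M)\,([c_0]\cdot A)\otimes([c_0]\cdot B)&=[c_0]\otimes\bigl(\chi(M)\deg(A)[c_0]\cdot B\bigr)\\&=[c_0]\otimes\bigl(\chi(M)[c_0]\cdot A\cdot B\bigr)\\&=\chi(M)\deg(A\cdot B)\,[c_0]\otimes[c_0].\end{aligned}$$
By (3-1), this is $\Psi(A\cdot B)$.

(2) The assertions about degrees and values are contained in (3-1). Suppose that $a$ is a homology class of a component other than $(LM)_{[1]}$. Then $e^*u\cap a$ is a class of that same component, whereas $[c_0]$ generates $H_0((LM)_{[1]})\cong\mathbb Z$. So (3-2) forces $\chi(M)\deg(a)=0$, and $\Psi(a)=0$ by (3-1). ∎

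Formula (3-2) also contains the torsion result of [T].

**Corollary 3.3.** *If $|a|\ne d$, then $\chi(M)[c_0]\cdot a=0$.*
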